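\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\U}{\mathcal U}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[An Arithmeticity Criterion]{An Arithmeticity Criterion for Hypergeometric Groups of Orthogonal Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22E40; Secondary 20F55, 33C80}

\begin{abstract}
We give a criterion for an orthogonal hypergeometric group $\Gamma(f,g)$ of degree at least five to be arithmetic, in terms of the first coefficients of $g/f$ at infinity. It enlarges Venkataramana's family of arithmetic examples. It also leads to arithmeticity, in these degrees, for every gamma vector of length five, and for all gamma vectors of any given larger odd length outside finitely many hyperplanes.
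\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,\beta\in\Q^n$ and $\theta=z\frac{d}{dz}$. The differential equation
\[\Big(\prod_{j=1}^n(\theta+\beta_j-1)-z\prod_{j=1}^n(\theta+\alpha_j)\Big)u=0\]
is regular on $\mathbb P^1\setminus\{0,1,\infty\}$, and its monodromy group is called a hypergeometric group. Put $f=\prod(x-e^{2\pi i\alpha_j})$ and $g=\prod(x-e^{2\pi i\beta_j})$. When $f,g$ are coprime, a theorem of Levelt identifies the monodromy with the group $\Gamma=\Gamma(f,g)$ generated by their companion matrices $A,B$.

We call $f,g$ an \emph{orthogonal pair} if they are coprime products of cyclotomic polynomials, $f(0)=-g(0)$, and they are not both polynomials in $x^m$ for any $m\geq2$. By Beukers and Heckman \cite{BH}, $\Gamma$ is then absolutely irreducible and preserves a non-degenerate rational quadratic form $h$. If $\Gamma$ is infinite and primitive, it is Zariski dense in $O(h)$ \cite[Theorem 6.5]{BH}. We say that $\Gamma$ is \emph{arithmetic} if it has finite index in $O(h)(\Z)$, and \emph{thin} otherwise. Thus the finite groups, for which $h$ is definite, count as arithmetic.

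Sarnak \cite{Sar} raised the problem of deciding which hypergeometric groups are arithmetic. In the symplectic case, Singh and Venkataramana \cite{SV} found a general sufficient condition: the leading coefficient of $f-g$ has absolute value at most two. No condition of this kind seems to be known in the orthogonal case. Fuchs, Meiri and Sarnak \cite{FMS} found infinite families of thin groups of signature $(n-1,1)$. In degree five, $37$ of the $56$ groups of real rank two were shown to be arithmetic, one at a time, in \cite{V17,Si,BS,BSS}, and others were shown to be thin in \cite{BN}. In unbounded degree, Venkataramana \cite{V17} proved arithmeticity for
\[f=(x^5-1)P(x^6),\qquad g=(x+1)(x^2+1)^2Q(x^6),\]
and for the similar families built on some other arithmetic pairs of degree five. These are the only infinite families of higher rank arithmetic orthogonal examples that we know of. Sahu \cite{Sah} has recently carried the construction over to the symplectic case.

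Write
\[R(t)=\frac{g(1/t)}{f(1/t)}=1+c_1t+c_2t^2+\cdots,\]
put $c_0=2$, and let $T_N$ be the symmetric matrix $(c_{|i-j|})_{0\leq i,j\leq N}$. The first non-zero $c_k$ with $k\geq1$ is the leading coefficient of $g-f$. Our main result is

\begin{theorem}\label{main}
Let $f,g$ be an orthogonal pair of degree $n\geq5$. Suppose that, for some $N\geq1$, the matrix $T_N$ is not positive definite and $|c_k|\leq2$ for $1\leq k\leq N+1$. Then $\Gamma(f,g)$ is arithmetic.
\end{theorem}

There is no assumption on the real or rational rank of $h$. A slightly more general form of the theorem (Theorem \ref{general}) gives

\begin{corollary}\label{cor}
For an orthogonal pair of degree $n\geq5$, the group $\Gamma(f,g)$ is arithmetic in each of the following cases.
\begin{enumerate}
\item[(a)] $|c_k|\leq2$ for all $k<n$.
\item[(b)] For some $k$ with $0<k<n$, we have $c_k=\pm2$ and $|c_1|,|c_{k-1}|,|c_{k+1}|\leq2$.
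\end{enumerate}
\end{corollary}

For example, $\Gamma$ is arithmetic if $f=x^n-1$ and the coefficients of $g$ lie in $[-2,2]$. It is also arithmetic if the leading coefficient of $g-f$ is $c_k=\pm2$ and $|c_{k+1}|\leq2$. Venkataramana's family has $(c_1,c_2,c_3)=(1,2,2)$, and these three numbers alone imply arithmeticity. In fact the exponent $6$ in that family can be lowered to $3$, and if it is kept, the polynomial $(x+1)(x^2+1)^2$ can be replaced by almost any other.

\begin{theorem}\label{families}
Let $f=f_0(x)P(x^d)$, $g=g_0(x)Q(x^d)$ be an orthogonal pair of degree $n\geq5$, where $P,Q\in\Z[x]$ are monic of the same positive degree and $P(0)=Q(0)=1$. Then $\Gamma(f,g)$ is arithmetic in each of the following cases.
\begin{enumerate}
\item[(a)] $f_0=x^5-1$, $g_0=(x+1)(x^2+1)^2$ and $d\geq3$.
\item[(b)] $f_0$ divides $x^N-1$ and $d\geq N+2$.
\item[(c)] $f_0$ divides $x^N-1$, $d=N+1$ and $g_0/f_0\neq(x^N+1)/(x^N-1)$.
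\end{enumerate}
\end{theorem}

In (b) and (c) the group $\Gamma(f_0,g_0)$ may be finite, or even thin.

For any orthogonal pair there is a unique expression
\[R(t)=\frac{\prod_i(1-t^{a_i})}{\prod_j(1-t^{b_j})},\qquad a_i\neq b_j,\qquad \sum a_i=\sum b_j .\]
The list $(a_i;b_j)$ is called the \emph{gamma vector} \cite{RV}. Its entries are positive integers without a common factor, and their number $\ell$, the \emph{length}, is odd. The monodromy comes from a pencil of varieties of dimension $\ell-3$ \cite{BCM,RV}. Length five is therefore the case of surfaces; it includes the mirrors of weighted projective three-spaces \cite{CG}.

\begin{theorem}\label{gamma}
For an orthogonal pair of degree $n\geq5$, the group $\Gamma(f,g)$ is arithmetic in each of the following cases.
\begin{enumerate}
\item[(a)] The gamma vector has length five.
\item[(b)] The entries of the gamma vector are distinct, and the three smallest, $a<b<c$, satisfy $a+b\geq8\gcd(a,b)$ and $c\notin\{2a,3a,a+b,2b-a\}$.
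\end{enumerate}
\end{theorem}

For a fixed odd $\ell\geq5$, the conditions in (b) fail only on finitely many hyperplanes. Hence, among gamma vectors of length $\ell$ with entries at most $H$, the proportion with arithmetic monodromy tends to one as $H\to\infty$.

\begin{remark}
Theorem \ref{main} fails for polynomials that are not products of cyclotomic ones. Take $f=x^7-1$ and $g=x^7-2x^6-2x+1$. Then $(c_1,\dots,c_6)=(-2,0,0,0,0,-2)$, and $h$ has signature $(4,3)$. By \eqref{gram} below, $\Gamma$ contains with finite index a right-angled Coxeter group in its geometric representation. This group maps onto the infinite dihedral group, so it does not have property (T), and $\Gamma$ is thin. A proof of Theorem \ref{main} must therefore use more than the numbers $c_1,\dots,c_{N+1}$.
\end{remark}

\begin{remark}
The exact analogue of \cite{SV} would say that, for an orthogonal pair with $n\geq5$, it suffices that the leading coefficient of $f-g$ lie in $[-2,2]$. We have neither proved nor disproved this. In particular, the case $d=2$ of Theorem \ref{families}(a) remains open. The bound two could not be raised: the pair $(x-1)(x^4-x^3+x^2-x+1)$, $(x+1)(x^4+1)$ has $c_1=3$ and is thin (\cite{FMS}; see \cite[Table 1]{BS}).
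\end{remark}

\subsection{Description of the Proof}
The matrix $T_N$ is the Gram matrix of vectors whose reflections lie in $\Gamma$. Under the hypothesis of Theorem \ref{main}, some of these reflections generate an affine reflection group. As in \cite{V17}, we try to enlarge its group of translations to a lattice in a unipotent radical, and then apply Theorem \ref{rv}.

Section \ref{boot} gives three ways of doing so. Two of them use Pell's equation, and they succeed unless certain products of linear forms have constant sign on a $\Gamma$-stable set of isotropic vectors. In Section \ref{arith} we show that if all three fail, these signs fit together to give a convex cone preserved by $A$ and $B$, or by $-A$ and $-B$. Then $f$ and $g$ have a common root. This last step is where we use that they are products of cyclotomic polynomials. Theorems \ref{families} and \ref{gamma} are proved in Section \ref{examples}.

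The idea of deducing arithmeticity from a finite configuration of reflections goes back to the theory of vanishing lattices; see Ebeling \cite{Eb}. For the general relation between sign conditions and invariant convex cones, see Benoist \cite{Ben}.

\section{Preliminary Results}

From now on $f,g$ is an orthogonal pair of degree $n\geq5$.

\subsection{The Quadratic Form $h$}

\begin{notation}
We follow \cite[Section 2.4]{FMS} and \cite[Section 2.1]{V17}. Let $V=\Q[x]/(f)$, so that $A$ is multiplication by $x$. Write $w\cdot w'$ for the invariant bilinear form and $w^2$ for $w\cdot w$. Put $C=A^{-1}B$ and $v=(f+g)/x$, a polynomial of degree $n-1$ with leading coefficient $2$. If $\lambda(w)$ is the coefficient of $x^{n-1}$ in the reduced representative of $w$, then $Cw=w-\lambda(w)v$. So $C$ is a reflection, and we may scale $h$ so that $v^2=2$ and $w\cdot v=\lambda(w)$.

Put $v_i=A^iv$. Since $\lambda(w)$ is the coefficient of $x^{-1}$ in the expansion of $w/f$ at infinity, and $v_k=x^{k-1}g$ in $V$, we have
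\begin{equation}\label{gram}
v_i\cdot v_j=c_{|i-j|}.
\end{equation}
As $g$ is a unit of $V$, the vectors $v_0,\dots,v_{n-1}$ form a basis. They span an even lattice stable under $\Gamma$.

A \emph{root} is an element of the orbit $\Gamma v$. If $r$ is a root, so is $-r$, and the reflection $C_r(w)=w-(w\cdot r)r$ lies in $\Gamma$. Interchanging $f$ and $g$ replaces $R$ by $1/R$ and leaves $\Gamma$ unchanged.
\end{notation}

\begin{lemma}\label{cone}
There is no closed convex cone $K\neq0$ in $V_\R$, containing no line, such that $CK=K$ and $AK=\pm K$.
\end{lemma}

\begin{proof}
For a suitable sign $\e$, both $\e A$ and $\e B=\e AC$ would preserve $K$. By Brouwer's theorem, applied to a compact section of $K$, each has an eigenvector with a positive eigenvalue. This eigenvalue is a root of unity, so it is $1$. Hence $f(\e)=g(\e)=0$, a contradiction.
\end{proof}

\subsection{Unipotent Elements}
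Let $a\wedge b$ denote the operator $z\mapsto(z\cdot b)a-(z\cdot a)b$. For an isotropic vector $e\neq0$ in $V$ and $w\in e^\perp$, the Eichler transformation $E(e,w)=\exp(e\wedge w)$ is
\begin{equation}\label{eichler}
E(e,w)z=z+(z\cdot w)e-(z\cdot e)w-\tfrac12w^2(z\cdot e)e.
\end{equation}
The map $w\mapsto E(e,w)$ identifies $e^\perp/\Q e$ with the unipotent radical $U_e$ of the stabiliser of $\Q e$. If $r$ and $r+e$ are roots, then $r\perp e$ and
\begin{equation}\label{two}
C_{r+e}C_r=E(e,r).
\end{equation}
Put
\[\U(e)=\{w\in e^\perp: E(e,mw)\in\Gamma\text{ for some integer }m\geq1\}.\]
This is a subspace of $e^\perp$ containing $e$, and $\U(\gamma e)=\gamma\,\U(e)$ for $\gamma\in\Gamma$. Taking $\gamma$ to be a reflection, we find:
\begin{equation}\label{spread}
\text{a root orthogonal to $e$, but not to $\U(e)$, lies in $\U(e)$.}
\end{equation}
We call $e$ a \emph{cusp} if $\U(e)$ contains a vector $w$ with $w^2\neq0$. The set of cusps is $\Gamma$-stable.

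We use the following case of a theorem of Raghunathan \cite{Ra} and Venkataramana \cite{V94}, which extends work of Tits \cite{Ti}; see \cite[Section 3.1]{V17}.

\begin{theorem}\label{rv}
Let $V'$ be a non-degenerate rational quadratic space of dimension at least five and real rank at least two. Let $e,e'\in V'$ be isotropic, with $e\cdot e'\neq0$. Then any two finite index subgroups of $U_e(\Z)$ and $U_{e'}(\Z)$ generate a finite index subgroup of $O(V')(\Z)$.
\end{theorem}

Since $\Gamma$ is irreducible, some $\gamma e$ is not orthogonal to $e$. So \emph{$\Gamma$ is arithmetic if $V$ has real rank at least two and $\U(e)=e^\perp$ for one isotropic $e$.}

\subsection{Zariski Density}
Put $G=SO(V)$ and $\Gamma^0=\Gamma\cap G$. A subset of $G$ is called \emph{dense} if it is Zariski dense. Since $G$ is irreducible, a dense set remains dense after we remove the zeros of finitely many non-zero regular functions.

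\begin{lemma}\label{dense}
Suppose that there is a cusp $\xi$. Then $\Gamma^0$ is dense. Moreover, let $\Omega\subset V_\R$ be an open set containing $\xi$ and stable under $\R^\times$, and let $z\neq0$. Then $\{\gamma\in\Gamma^0:\gamma z\in\Omega\}$ is dense.
\end{lemma}

\begin{proof}
Choose $u=E(\xi,w)\in\Gamma$ with $w^2\neq0$. For the first claim it suffices, by \cite{BH}, to check that $\Gamma$ is primitive. Suppose that it permutes $m\geq2$ direct summands of $V_\C$, necessarily transitively. If $C$ moves a summand, then all are lines, since $C-1$ has rank one. A power of $u$ is then diagonalisable, which is false. So $C$ preserves each summand. Then $v$ lies in one summand and is orthogonal to the others, and $A$ permutes them cyclically. Thus $c_k=0$ unless $m\mid k$, and $f,g$ are polynomials in $x^m$, which is excluded.

If $\gamma\in\Gamma^0$ and $\gamma z\cdot\xi\neq0$, then $u^j\gamma z\in\Omega$ for large $j$, by \eqref{eichler}. As $u^j\gamma$ is polynomial in $j$, the Zariski closure of the set in question contains every such $\gamma$. These elements are dense.
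\end{proof}

For $n\geq5$ the representation $\wedge^2V$ of $G$ is irreducible. Hence, if $a,b$ are linearly independent and so are $a',b'$, then
\begin{equation}\label{minor}
(a\cdot\gamma a')(b\cdot\gamma b')-(a\cdot\gamma b')(b\cdot\gamma a')\quad\text{is a non-zero function of }\gamma\in G.
\end{equation}
If $e,e'$ span a totally isotropic plane $X\subset V$, we put
\[\ell_\gamma=(e\cdot\gamma e')\gamma e-(e\cdot\gamma e)\gamma e'\ \in\ \gamma X\cap e^\perp .\]

\begin{lemma}\label{span}
For $z\in V\setminus\Q e$, the function $\ell_\gamma\cdot z$ on $G$ is non-zero. If $\ell_\gamma\in\U(e)$ for a dense set of $\gamma\in\Gamma^0$, then $\Gamma$ is arithmetic.
\end{lemma}

\begin{proof}
The first statement is a case of \eqref{minor}. Under the hypothesis of the second, it gives $\U(e)^\perp=\Q e$. The real rank is at least two because of $X$, so Theorem \ref{rv} applies.
\end{proof}

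We also use a standard case of Hilbert's irreducibility theorem: a polynomial in $\Q[j]$ which is not a square takes non-square values at infinitely many integers.

\subsection{Linked Vectors}
Assume that there is a cusp. For non-zero $a,b\in V_\R$, write $a\approx b$ if
\[(\xi\cdot a)(\xi\cdot b)\geq0\quad\text{for every cusp }\xi .\]
Say that $a,b$ are \emph{linked} if $a\approx b$ or $a\approx-b$. Put $K(a)=\{0\}\cup\{b:b\approx a\}$.

\begin{lemma}\label{equiv}
The relation $\approx$ is a $\Gamma$-invariant equivalence relation, and $K(a)$ is a closed convex cone containing no line. There is no $a$ such that $Ca\approx a$ and $Aa$ is linked to $a$.
\end{lemma}

\begin{proof}
Suppose that $a\approx b\approx c$ and $(\xi\cdot a)(\xi\cdot c)<0$ for a cusp $\xi$. By Lemma \ref{dense}, some translate of $\xi$ satisfies the same inequality and is not orthogonal to $b$. This is impossible, so $\approx$ is transitive. The cusps span $V$, so $b\approx-b$ never holds. Thus $K(a)$, which is an intersection of closed half spaces, contains no line. The last statement follows from Lemma \ref{cone}.
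\end{proof}

\section{Three Bootstrapping Steps}\label{boot}

\subsection{A Heisenberg Group}
The first step is a variant of Venkataramana's criterion \cite[Theorem 3.5]{V87} on the two highest root groups.

\begin{proposition}\label{heis}
If there are three linearly independent roots whose mutual inner products all equal $2$, then $\Gamma$ is arithmetic.
\end{proposition}

\begin{proof}
Write the roots as $r,r+e,r+e'$. Then $e,e'$ span a totally isotropic plane $X\perp r$. By \eqref{two}, $\Gamma$ contains $E(e,r)$ and $E(e',r)$. We have $[e\wedge r,e'\wedge r]=-2\,e\wedge e'$, so these two elements generate a lattice in a three dimensional Heisenberg group. This lattice contains a power of each rational point. Hence $\U(\ell)\supset X+\Q r$ for every non-zero $\ell\in X$.

Let $\gamma\in\Gamma^0$ satisfy $\ell_\gamma\cdot r\neq0$. Such elements are dense, by Lemmas \ref{dense} and \ref{span}. As $\gamma X$ is not orthogonal to $e$, there is $w\in\gamma r+\gamma X$ with $w\perp e$, and $w^2=2$. For some $m\geq1$, the element $u=E(\ell_\gamma,mw)$ lies in $\Gamma$. It fixes $e$, so $\U(e)$ contains
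\[(u-1)^2r=-2m^2(r\cdot\ell_\gamma)\ell_\gamma .\]
Now apply Lemma \ref{span}.
\end{proof}

\subsection{Two Commuting Unipotent Elements}

\begin{proposition}\label{commute}
Suppose that $\Gamma$ contains $E(e,r)$ and $E(e',r')$, where $r,r'$ are roots and $\Q e+\Q r$ is orthogonal to $\Q e'+\Q r'$. If $e,e'$ are not linked, then $\Gamma$ is arithmetic.
\end{proposition}

\begin{proof}
The vectors $e,e'$ span a totally isotropic plane $X$. Put $u_{ij}=E(e,r)^iE(e',r')^j$, so that
\begin{equation}\label{uij}
u_{ij}z=z+i(e\wedge r)z+j(e'\wedge r')z-i^2(z\cdot e)e-j^2(z\cdot e')e'.
\end{equation}
Let $F(\gamma)$ be the product of the four numbers $a\cdot\gamma b$ with $a,b\in\{e,e'\}$.

\emph{Step 1. The set $S=\{\gamma\in\Gamma^0:F(\gamma)<0\}$ is dense.}
Put $\phi(z)=(z\cdot e)/(z\cdot e')$ and $\chi(\gamma)=\phi(\gamma e')/\phi(\gamma e)$. The $2\times2$ matrix $(a\cdot\gamma b)$ is invertible for some $\gamma\in G$, by \eqref{minor}. It then takes every invertible value, since the stabiliser of $X$ in $G$ induces $GL(X)$. So $\chi$ is not constant.

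As $e,e'$ are not linked, $\phi$ takes both signs on cusps. By Lemma \ref{dense}, the pairs $(\gamma_1,\gamma_2)\in\Gamma^0\times\Gamma^0$ with $\phi(\gamma_1e)>0>\phi(\gamma_2e)$ are Zariski dense in $G\times G$. They remain so if we require that $F(\gamma_1)F(\gamma_2)\neq0$ and that none of $\chi(\gamma_1)$, $\chi(\gamma_2)$, $\chi(\gamma_1)\chi(\gamma_2)$ equals $1$.

For such a pair, \eqref{uij} shows that the top degree part of the polynomial $F(\gamma_1^{-1}u_{ij}\gamma_2)$ in $i,j$ is a non-zero multiple of
\[\prod_{a,b\in\{e,e'\}}\big(j^2+\phi(\gamma_1a)\phi(\gamma_2b)\,i^2\big).\]
The factor with $a=b=e$ is indefinite and coprime to the other three. So the product takes both signs, and $\gamma_1^{-1}u_{ij}\gamma_2\in S$ for all large integer points $(i,j)$ of some open sector. These points are Zariski dense in the plane. Therefore the Zariski closure of $S$ contains $\gamma_1^{-1}\gamma_2$, and Step 1 follows.

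\emph{Step 2. We have $\ell_\gamma\in\U(e)$ for a dense set of $\gamma\in S$.}
For $m\in\Z$, the vector $\rho=E(e',r')^mr'=r'+2me'$ is a root orthogonal to $e$. For $\gamma\in S$, consider the roots $\rho_{ij}=\gamma u_{ij}\gamma^{-1}\rho$. By \eqref{uij},
\[e\cdot\rho_{ij}=-\alpha i^2-\beta j^2+\lambda i+\mu j\]
with rational coefficients, where
\begin{gather*}
\alpha=(\rho\cdot\gamma e)(e\cdot\gamma e),\qquad \beta=(\rho\cdot\gamma e')(e\cdot\gamma e'),\\
\lambda=(\rho\cdot\gamma r)(e\cdot\gamma e)-(\rho\cdot\gamma e)(e\cdot\gamma r).
\end{gather*}
These three are polynomials of degree at most one in $m$, and the coefficient of $m^2$ in $\alpha\beta$ is $4F(\gamma)<0$. By \eqref{minor}, for a dense set of $\gamma\in S$ the polynomials $\alpha,\beta$ are not proportional, the polynomial $\lambda$ is not constant, and $\ell_\gamma\cdot r\neq0$. Fix such a $\gamma$. We may choose $m$ so that $\lambda\neq0$ and $-\alpha\beta$ is positive and not a square.

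Put $q=\alpha i^2+\beta j^2$. The equation $e\cdot\rho_{ij}=0$ reads $q(z-z_0)=q(z_0)$, where $z=(i,j)$ and $z_0\in\Q^2$ is non-zero. By Pell's equation, $q$ has a hyperbolic automorphism $M\in SL_2(\Z)$. After passing to a power, $Mz_0\equiv z_0\pmod{\Z^2}$. Thus the points $z_0-M^kz_0$ are infinitely many integer solutions.

Along these solutions $j^2/i^2\to-\alpha/\beta$. So $\rho_{ij}/i^2$ tends to a non-zero vector of $\gamma X_\R\cap e^\perp$, that is, to a non-zero multiple of $\ell_\gamma$. In particular $\rho_{ij}\cdot r\neq0$ eventually, and then $\rho_{ij}\in\U(e)$ by \eqref{spread}. In the limit we get $\ell_\gamma\in\U(e)$. Lemma \ref{span} completes the proof.
\end{proof}

\subsection{A Lattice of Rank One}
Call a non-degenerate subspace $W\subset V$ \emph{full} if $\Gamma$ contains a finite index subgroup of $O(W)(\Z)$, acting trivially on $W^\perp$. Non-degenerate subspaces and $\Gamma$-translates of a full space are full. If $W$ is full and $e\in W$ is isotropic, then $\U(e)\supset W\cap e^\perp$.

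The bootstrapping step of \cite{V17} starts from a full space of rational rank two; see also \cite{CV}, on a question of Nori. We need a version in rank one. For $z\in V$, let $z''$ denote the projection of $z$ to $W^\perp$.

\begin{proposition}\label{rankone}
Let $W$ be full and isotropic over $\Q$. Suppose that $\e h$ has signature $(k,1)$ on $W$, where $\e=\pm1$ and $k\geq2$. If some cusp $\xi$ satisfies $\e(\xi'')^2<0$, then $\Gamma$ is arithmetic.
\end{proposition}

\begin{proof}
Let $\Delta=\Gamma\cap O(W)$, and fix an isotropic vector $e\neq0$ in $W$. Call a root $r$ \emph{good} if $r\cdot e\neq0$ and there is $w\in W\cap e^\perp$ such that $-w^2(r'')^2$ is positive and not a square.

\emph{Step 1. If $r$ is good and $y=r''$, then $y\in\U(e_1)$ for some isotropic $e_1\in W$.}
Scale $w$ so that $u=E(e,w)\in\Delta$. The positive rational number $D=-\frac14w^2y^2(r\cdot e)^2$ is not a square. By Pell's equation there is an integer $j\neq0$ such that $1+Dj^2$ is a square. The element $\gamma=C_ru^jC_r$ preserves $W_1=W\oplus\Q y$, so we may write $\gamma y=\mu y+z$ with $z\in W$. Since $C_ry\cdot e=-y^2(r\cdot e)$, formula \eqref{eichler} gives
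\[y\cdot\gamma y=C_ry\cdot u^jC_ry=y^2-\tfrac12j^2w^2(y^2)^2(r\cdot e)^2 .\]
Hence $\mu=1+2Dj^2$, and
\[z^2=(1-\mu^2)y^2=w^2\,(y^2)^2(r\cdot e)^2j^2(1+Dj^2).\]
Thus $z^2/w^2$ is a non-zero square. By Witt's theorem, an isometry of $W$ over $\Q$ takes a multiple of $w$ to $z$. It takes $e$ to an isotropic vector $e_1\in W$ orthogonal to $z$.

The full space $\gamma W$ is the orthogonal complement of $\gamma y$ in $W_1$. It contains $e_1$ and the vector $(z^2)y-\mu(y^2)z$, which is orthogonal to $e_1$. So this vector lies in $\U(e_1)$. So does $z$, because $W$ is full. Hence $y\in\U(e_1)$.

\emph{Step 2. Given finitely many proper subspaces $Z_i$ of $W^\perp$, there is a good root $r$ with $r''\notin\bigcup Z_i$.}
Fix $u=E(e,w)\in\Delta$ with $\e w^2>0$, and a root $r_0$ with $r_0\cdot e\neq0$. By Lemma \ref{dense}, a dense set of $\gamma\in\Gamma^0$ satisfies
\[\e((\gamma e)'')^2<0,\qquad \gamma e\cdot e\neq0,\qquad(\gamma e)''\notin\textstyle\bigcup Z_i .\]
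For large $|j|$, the same conditions hold with the root $r=\gamma u^jr_0$ in place of $\gamma e$. If $k\geq3$, this root is good, because the definite form on $(W\cap e^\perp)/\Q e$ has rank at least two and so represents more than one square class.

If $k=2$, it suffices to choose $\gamma$ so that the polynomial $q_\gamma(j)=((\gamma u^jr_0)'')^2$ is not a square in $\C[j]$. Squares form a closed subset of the polynomials of degree at most four, so we need only find one such $\gamma$ in $G(\C)$. The vector $\dot r=(e\wedge w)r_0$ is orthogonal to $r_0$, and $\dot r^2\neq0$. As $\dim W^\perp\geq2$, we can choose $p\in V_\C$ with $p^2=2$ and with $p''$ non-zero and isotropic. The vectors of norm $\dot r^2$ in $p^\perp$ span $p^\perp$, so one of them, $\dot p$, has $\dot p\cdot p''\neq0$. By Witt's theorem, some $\gamma\in G(\C)$ takes $(r_0,\dot r)$ to $(p,\dot p)$. Then $q_\gamma$ has a simple zero at $j=0$, as required.

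\emph{Step 3.} The group $\Delta$ has finitely many orbits on the isotropic lines of $W$; let $e_1,\dots,e_s$ represent them. It acts trivially on $W^\perp$. So by Step 1, the subspaces $Z_i=\U(e_i)\cap W^\perp$ together contain $r''$ for every good root $r$. By Step 2, one of them equals $W^\perp$, and then $\U(e_i)=e_i^\perp$. Finally $W\oplus\Q\xi''$ has real rank two, so Theorem \ref{rv} applies.
\end{proof}

\begin{corollary}\label{light}
Let $W$ and $\e$ be as in Proposition \ref{rankone}, and suppose that $\Gamma$ is thin.
\begin{enumerate}
\item[(a)] If $a,b\neq0$ lie in the same half of the cone $\{z\in W_\R:\e z^2\leq0\}$, then $a\approx b$.
\item[(b)] If $r$ is a root not orthogonal to $W$, then $\e(r'')^2\geq0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Every cusp $\xi$ is isotropic and has $\e(\xi'')^2\geq0$. So its projection to $W$ lies in the cone, which gives (a). For (b), choose an isotropic $e\in W$ with $e\cdot r\neq0$. The cusp $\xi=C_re$ has $\xi''=-(e\cdot r)r''$.
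\end{proof}

\section{The Arithmeticity of $\Gamma$}\label{arith}

\subsection{Small Sets of Roots}
Call a finite set $\Sigma$ of roots \emph{small} if $|r\cdot r'|\leq2$ for all $r,r'\in\Sigma$. Let $\Gamma_\Sigma$ be the group generated by the reflections $C_r$ with $r\in\Sigma$. A small set is \emph{affine} if it is minimal among the sets whose span is not positive definite. It is \emph{hyperbolic} if it is minimal among the sets whose span is not positive semi-definite. In both cases minimality implies linear independence.

The next two lemmas are classical when the inner products are non-positive. We need them for arbitrary signs. The first uses the standard argument for Ovsienko's theorem on critical forms (see \cite{Ri}).

\begin{lemma}\label{affine}
The span of an affine set $\Sigma$ is positive semi-definite, with a one dimensional radical. There are a generator $e$ of the radical and a root $r$ such that $E(e,r)\in\Gamma_\Sigma$.
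\end{lemma}

We call such an $e$ a \emph{null vector} of $\Sigma$. It is a cusp.

\begin{proof}
The first statement is clear if $|\Sigma|=2$, so let $|\Sigma|\geq3$. Choose a non-zero integral combination $z=\sum z_rr$ with $z^2\leq0$ and $\sum|z_r|$ least. No $z_r$ vanishes, and after changing the signs of the roots, all are positive. By the choice of $z$ we have $(z-r)^2\geq2$, that is, $2\,z\cdot r\leq z^2$. Summing with weights $z_r$ gives $2z^2\leq z^2\sum z_r$. Hence $z^2=0$, and then $z\cdot r=0$ for all $r\in\Sigma$. Since proper subsets of $\Sigma$ span positive definite spaces, the first statement follows.

Let $\Q z$ be the radical. If the set $\Gamma_\Sigma\Sigma$ were finite, $\Gamma_\Sigma$ would act on the span through a finite group, and $\Q z$ would have an invariant complement. Each $r\in\Sigma$ would lie in this complement, because $2r=p-C_rp$ for the component $p$ of $r$ in it. This is absurd, so $\Gamma_\Sigma\Sigma$ is infinite. Its image modulo $\Q z$ is finite, as it consists of vectors of norm two in a definite lattice. So it contains roots $r,r+e$ with $0\neq e\in\Q z$, and \eqref{two} applies.
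\end{proof}

\begin{lemma}\label{hyperbolic}
A hyperbolic set $\Sigma$ properly contains an affine set. Its span $W$ is full, isotropic over $\Q$, and of signature $(k,1)$ with $k\geq2$.
\end{lemma}

\begin{proof}
The set $\Sigma$ contains an affine set. By Lemma \ref{affine}, this is a proper subset and it provides an isotropic vector. In particular $|\Sigma|\geq3$. If $W$ had a non-zero radical, it would be spanned by the radical and a proper subset of $\Sigma$, and so would be semi-definite. Thus $W$ is non-degenerate. It contains a positive semi-definite hyperplane, so its signature is $(k,1)$.

Let $(\omega_r)$ be the basis of $W$ dual to $\Sigma$. Each hyperplane $\omega_r^\perp$ is semi-definite, so $\omega_r^2\leq0$. After changing signs, the $\omega_r$ lie in one half of the light cone. They are then the vertices, possibly ideal, of a simplex of finite volume in hyperbolic $k$-space, bounded by the mirrors of $\Sigma$. This simplex contains a chamber of the discrete reflection group $\Gamma_\Sigma$. Hence $\Gamma_\Sigma$ has finite covolume, and so has finite index in the orthogonal group of the lattice $\Z\Sigma$.
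\end{proof}

\subsection{Linking the Null Vectors}

\begin{lemma}\label{link}
Suppose that $\Gamma$ is thin and contains $u=E(e,r)$ and $u'=E(e',r')$, where $r,r'$ are roots. If $ue'\approx e'$, then $e$ and $e'$ are linked.
\end{lemma}

\begin{proof}
The closed cone $K(e')$ contains
\[u^je'=e'+j\big((e'\cdot r)e-(e'\cdot e)r\big)-j^2(e'\cdot e)e\]
for all $j$. If $e'\cdot e$ or $e'\cdot r$ is non-zero, we let $j\to\infty$ and find that $K(e')$ contains $e$ or $-e$.

So assume that $e'\perp e,r$, and that $e,e'$ are independent. If $r'$ is not orthogonal to both $e$ and $r$, then $u'$ moves one of the roots $r$ and $ur=r+2e$ by a non-zero multiple of $e'$. This contradicts Proposition \ref{heis}. Hence $r'\perp e,r$, and $e,e'$ are linked by Proposition \ref{commute}.
\end{proof}

\begin{proposition}\label{alllinked}
Suppose that $\Gamma$ is thin. Let $\Sigma$ be a small set, and let $e$ be a null vector of an affine subset $\Theta$. Then $\Gamma_\Sigma$ preserves $K(e)$, and $e$ is linked to the null vectors of all affine subsets of $\Sigma$.
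\end{proposition}

\begin{proof}
For a given $\Theta$, the second statement follows from the first, by Lemmas \ref{affine} and \ref{link}. We prove the first by induction on $|\Theta|$. Let $r\in\Sigma$. If $\Theta\cup\{r\}$ spans a semi-definite space, then $r\perp e$ and $C_re=e$. Otherwise $\Theta\cup\{r\}$ contains a hyperbolic set $\Sigma'$.

Suppose that $\Sigma'=\Theta\cup\{r\}$. Then $e$ lies in the light cone of the span of $\Sigma'$, and $C_r$ preserves each half of this cone because $r^2>0$. So $C_re\approx e$, by Lemma \ref{hyperbolic} and Corollary \ref{light}(a).

In the remaining case $|\Sigma'|\leq|\Theta|$, so $\Sigma'$ contains an affine set $\Theta'$ with $|\Theta'|<|\Theta|$. Let $e'$ be a null vector of $\Theta'$. By induction, $\Gamma_\Sigma$ preserves $K(e')$, and $e'$ is linked to $e$. Thus $\Gamma_\Sigma$ preserves $K(e)=\pm K(e')$.
\end{proof}

\subsection{Proof of the Main Theorem}

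\begin{theorem}\label{general}
Let $J\subset\Z$ be finite. Suppose that the span of $\{v_j:j\in J\}$ is not positive definite, and that $|c_{|i-j|}|\leq2$ for all $i,j\in J\cup(J+1)$. Then $\Gamma$ is arithmetic.
\end{theorem}

\begin{proof}
We may assume that $0\in J$. The set $\Sigma=\{v_j:j\in J\cup(J+1)\}$ is small, and $C\in\Gamma_\Sigma$. Choose an affine set $\Theta\subset\{v_j:j\in J\}$, with null vector $e$. Then $A\Theta\subset\Sigma$ is affine, with null vector $Ae$. If $\Gamma$ were thin, Proposition \ref{alllinked} would show that $Ce\approx e$ and that $Ae$ is linked to $e$. This contradicts Lemma \ref{equiv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
We may assume that $h$ is indefinite. For the theorem, take $J=\{0,\dots,N\}$. The span of $v_0,\dots,v_N$ is not positive definite, since these vectors are independent if $N<n$ and span $V$ otherwise. For part (b) of the corollary, take $J=\{0,k\}$.

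For part (a), note that $h$ cannot have signature $(n-1,1)$, since a half of the light cone would contradict Lemma \ref{cone}. So $T_{n-2}$ is not positive definite, and Theorem \ref{main} applies with $N=n-2$.
\end{proof}

\section{Families with Arithmetic Monodromy}\label{examples}

\subsection{Proof of Theorem \ref{families}}
We have $R(t)=R_0(t)S(t^d)$, where $R_0$ is the series attached to $f_0,g_0$ and $S(t)=1+\sigma t+\cdots\in\Z[[t]]$.

\smallskip
(a) Here $R_0=1+t+2t^2+2t^3+t^4+2t^5+\cdots$. If $d\geq4$, Theorem \ref{main} applies with $N=2$. If $d=3$, then
\[(c_1,\dots,c_5)=(1,\ 2,\ 2+\sigma,\ 1+\sigma,\ 2+2\sigma).\]
The vectors $e=v_0-v_2$ and $e'=v_3-v_5$ are isotropic, and $e\cdot e'=2c_3-c_1-c_5=1$. By \eqref{two} we have $E(e,v_0)\in\Gamma$. Since $v_1\perp e$ and $v_1\cdot v_0=1$, all the vectors $v_1+je$ with $j\in\Z$ are roots. Hence $E(e,v_1)\in\Gamma$, and all $v_0+je$ are roots as well. Applying $A^3$, we see that all $v_4+je'$ are roots. So
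\[p_0=v_0-(v_0\cdot e')e,\qquad p_1=v_1-(v_1\cdot e')e,\qquad p_2=v_4-(v_4\cdot e)e'\]
are roots orthogonal to $e$ and $e'$. They satisfy
\[p_0\cdot p_1=1,\qquad p_1\cdot p_2=c_3+(c_4-c_2)^2=\sigma^2-\sigma+3\geq3 .\]
Their span $Z$ contains a positive definite plane and a negative vector, so it has signature $(2,1)$. We have $p_1\in\U(e)$ and $p_2\in\U(e')$, and so $Z\subset\U(e)\cap\U(e')$ by \eqref{spread}. By Theorem \ref{rv}, the space $\Q e+\Q e'+Z$ is full. Hence so is $W=\Q e+\Q e'+\Q p_1$, which has signature $(2,1)$. The projection of $p_2$ to $W^\perp$ has norm $2-\frac12(p_1\cdot p_2)^2<0$. So $\Gamma$ is arithmetic, by Corollary \ref{light}(b).

\smallskip
(b), (c) The series $H=(1-t^N)R_0=\sum H_kt^k$ is a polynomial of degree $N$. Since $R_0(1/t)=-R_0(t)$, we have $H_k=H_{N-k}$. As $d>N$, it follows that $c_N=2$ and $c_k=H_k=c_{N-k}$ for $0<k<N$. Put $e=v_0-v_N$, which is non-zero because $n>N$. Then $e$ is orthogonal to $v_0,\dots,v_N$, and $E(e,v_0)\in\Gamma$. For $k>N$, the number $e\cdot v_k=-e\cdot v_{N-k}$ is the coefficient of $t^k$ in $H(t)S(t^d)$.

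Suppose that $d\geq N+2$ or $\sigma=0$. Then $e$ is also orthogonal to $v_{-1}$ and $v_{N+1}$, so $E(e,v_0)$ fixes $Ae$. If $\Gamma$ were thin, $e$ and $Ae$ would be linked by Lemma \ref{link}. Since $Ce=e$, this contradicts Lemma \ref{equiv}.

Now let $d=N+1$ and $\sigma\neq0$, and put $e'=A^de$. We find
\[e\cdot v_d=\sigma,\qquad e\cdot e'=\sigma(H_0-H_N)=0,\qquad v_j\cdot e'=-\sigma H_j\quad(0\leq j\leq N).\]
In particular $e,e'$ are independent. The hypothesis of (c) says that $H_j\neq0$ for some $0<j<N$. The roots $\rho=C_{v_0}v_j=v_j-H_jv_0$ and $C_{v_N}v_j=\rho+H_je$ are orthogonal to $e$ and $e'$. They are not both orthogonal to $v_d$, so $E(e',v_d)\in\Gamma$ moves one of them by a non-zero multiple of $e'$. Proposition \ref{heis} applies. \qed

\subsection{Two Configurations}

\begin{lemma}\label{cycle}
Let $a<b$, $\delta=\gcd(a,b)$ and $m=(a+b)/\delta\geq5$. If $R\equiv(1\pm t^a)(1\pm t^b)$ modulo $t^{a+b+1}$, for any choice of the two signs, then $T_N$ is not positive definite for $N=\delta\max(m,8)$.
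\end{lemma}

\begin{proof}
Suppose that it is. Put $w_i=v_{\delta i}$, and let $D_k$ be the Gram determinant of $w_0,\dots,w_k$. Join two of these vectors when they are not orthogonal. Then $w_0,\dots,w_{m-1}$ form a cycle of length $m$, with inner products $\pm1$ along the edges. Such a cycle has determinant $0$ if the number of edges with product $+1$ is even, and $4$ otherwise. So $D_{m-1}=4$.

Since $c_{a+b}=c_ac_b$, the root $w_m-c_{a+b}w_0$ is orthogonal to $w_1,\dots,w_{m-1}$ and has product $\pm1$ with $w_0$. A path with $m-1$ vertices has determinant $m$. Hence $D_m=8-m<D_{m-1}$, and this is a contradiction if $m\geq8$. The ratio $D_k/D_{k-1}$ is the squared distance from $w_k$ to the span of its $k$ predecessors, so it does not increase with $k$. If $m<8$, the integers $D_m,\dots,D_8$ therefore decrease strictly, and $D_8\leq0$.
\end{proof}

\begin{lemma}\label{markov}
Suppose that $c_a=\pm3$ and $c_{2a}\in\{3,6\}$ for some $a$, and that $c_k=\pm1$ for some $k$. Then $\Gamma$ is arithmetic.
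\end{lemma}

\begin{proof}
Put $r_1=v_0$, and choose $r_2=\pm v_a$ with $r_1\cdot r_2=3$. Put $r_3=v_{2a}$ if $c_{2a}=3$, and $r_3=-C_{r_2}v_{2a}=3r_2-v_{2a}$ if $c_{2a}=6$. These three roots have mutual inner products $3$, so their span $W$ has signature $(1,2)$.

The vectors $e_i=r_1+r_2+r_3-2r_i$ are isotropic, and $2r_1=e_2+e_3$, and so on. Thus the reflections $C_{r_i}$ act on the hyperbolic plane of $W$ as half turns about points on the three sides of the ideal triangle $e_1e_2e_3$. The translates of this triangle cover the plane, so $W$ is full. The space $W+\Q v_k$ contains the positive definite plane spanned by $v_0,v_k$. Hence $(v_k'')^2>0$, and Corollary \ref{light}(b), with $\e=-1$, shows that $\Gamma$ is not thin.
\end{proof}

\subsection{Gamma Vectors with Distinct Entries}
We prove Theorem \ref{gamma}(b). Replacing $R$ by $1/R$ if necessary, we may assume that $a$ occurs in the numerator. Then $R\equiv(1-t^a)(1+\sum\pm t^s)$ modulo $t^{2b}$, where $s$ runs over the other entries. So $|c_k|\leq2$ for $k<2b$.

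If $c>a+b$, then $T_{a+b}$ is not positive definite, by Lemma \ref{cycle}. Only the monomials $t^c$ and $t^{2b}$ can contribute to $c_{a+b+1}$. So Theorem \ref{main} applies with $N=a+b$.

If $c<a+b$, the only non-zero $c_k$ with $1\leq k\leq c$ are those with $k\in\{a,b,c\}$, and they equal $\pm1$. The six indices $0,a,b,c,c-a,c-b$ are distinct. The index $0$ is joined to $a,b,c$, and $c$ is joined to $c-a,c-b$. The other differences are
\[b-a,\quad c-a,\quad c-b,\quad|c-2a|,\quad 2b-c,\quad a+b-c .\]
All are less than $b$, and by hypothesis none equals $a$. So the six roots form the affine diagram $\widetilde D_5$, and $T_c$ is not positive definite. Since $c+1<2b$, Theorem \ref{main} applies with $N=c$. \qed

\subsection{Gamma Vectors of Length Five}
We prove Theorem \ref{gamma}(a). Let $M=\sum a_i=\sum b_j$, so that $n<M$. We may assume that the numerator has four or three factors. By Corollary \ref{cor}(a) and Theorem \ref{main}, it is enough that the coefficients of $R$, or of $1/R$, satisfy one of the following conditions:
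\begin{enumerate}
\item[(I)] $|c_k|\leq2$ for all $k<n$;
\item[(II)] for some $N\geq1$ we have $c_N=\pm2$, and $|c_k|\leq2$ for all $k\leq N+1$.
\end{enumerate}

\smallskip
\noindent\textbf{Case 1: the gamma vector is $(a,b,c,d;M)$.}
For $0<k<M$, the number $c_k$ counts the pairs of numerator entries with sum $k$, minus the single entries and the triples with sum $k$.

Suppose that no three entries are equal. Then at most two single entries, and at most two triples, have sum $k$. If both kinds occur, then $k=M/2$ and there is one of each. Three pairs have the same sum only when the numerator is $(a,a,b,b)$, say with $a<b$. In that case (II) holds with $N=a$, and otherwise (I) holds.

Suppose that the numerator is $(a,a,a,d)$. Then $a$ is prime to $M=3a+d$. The three vectors with $M\leq6$ have $n\leq4$, so $M\geq7$. With $s=t^a$, the numerator of $R$ is congruent modulo $t^M-1$ to
\[(1-s)^3(1-s^{-3})=2-3(s+s^{-1})+3(s^2+s^{-2})-(s^3+s^{-3}).\]
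Hence $(c_a,c_{2a},c_{3a})=(-3,3,-1)$, and Lemma \ref{markov} applies.

\smallskip
In the remaining cases the gamma vector is $(a,b,c;p,q)$ with $p\leq q$. Put $\pi=(1-t^a)(1-t^b)(1-t^c)=\sum\pi_kt^k$. Since $2q\geq M$,
\begin{equation}\label{rec}
(1-t^p)R\equiv(1+t^q)\,\pi\pmod{t^M}.
\end{equation}
If $p=1$, then $q=M-1$ and $R\equiv(1+t+\dots+t^{a-1})(1-t^b)(1-t^c)$ modulo $t^{M-1}$. So (I) holds. From now on $p\geq2$.

\smallskip
\noindent\textbf{Case 2: $a,b,c$ are distinct.}
Then $|\pi_k|\leq1$ for all $k$. Suppose that (I) and (II) fail for $R$, and let $K<n$ be least with $|c_K|\geq3$. The coefficients of $R$ in degrees at most $K-2$ then lie in $\{0,\pm1\}$. By \eqref{rec}, we must have $\pi_K=\pi_{K-q}=\pm1$. So $q$ is the difference of the sums of two subsets of $\{a,b,c\}$ whose sizes have the same parity. That is, $q$ is the sum or the difference of two of $a,b,c$.

It is not a sum, since the third entry would then equal $p$. So after relabelling, $c=a+q$ and $p=2a+b$. Thus $c,p,q$ all exceed $a+b$, and $R\equiv(1-t^a)(1-t^b)$ modulo $t^{a+b+1}$. Each row of $T_{a+b-1}$ has sum zero, and Theorem \ref{main} applies with $N=a+b-1$.

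\smallskip
\noindent\textbf{Case 3: the numerator is $(a,a,a)$.}
Here $a\geq2$, and $a$ is prime to $p$ and $q$. If $p=q$, the vector is $(2,2,2;3,3)$, for which $n=4$. So $p<q$. The coefficients of $t^a,t^{2a},t^p$ in
\[1/R=(1-t^p-t^q+t^{3a})/(1-t^a)^3\]
are $3,6,-1$, and Lemma \ref{markov} applies.

\smallskip
\noindent\textbf{Case 4: the numerator is $(a,a,b)$ with $b\neq a$.}
Here $q>a$ and $\gcd(a,b,p)=1$. If $b=1$, then $p\neq a$ forces $p<a$ and $q\geq a+2$. So
\[1/R\equiv(1+t+\dots+t^{p-1})(1+2t^a)\pmod{t^{a+2}},\]
and (II) holds with $N=a$.

Let $b\geq2$, and put $\Phi=(1-t^b)/(1-t^p)=\sum\phi_kt^k$. Then $|\phi_k|\leq1$, $\phi_1=0$, and
\[R\equiv\Phi\,(1-t^a)^2(1+t^q)\pmod{t^M}.\]
Thus $c_k=\phi_k$ for $0<k<a$, and $c_a=\phi_a-2$. Also $|c_{a+1}|\leq2$, since the equalities $a=1$ and $q=a+1$ together would force $b=q$. So (II) holds if $\phi_a=0$. Otherwise $p\mid a$, or $a=b+jp$ with $j\geq1$. In the latter case $b$ and $p$ are coprime.

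\emph{Suppose that $p\mid a$.} Then $p\nmid b$. The quotient $(1-t^a)^2/(1-t^p)$ is a polynomial in $t^p$ with coefficients in $\{0,\pm1\}$. Its product with $1-t^b$ has coefficients in the same set, so (I) holds.

\emph{Suppose that $a=b+jp$ with $j\geq2$.} Let $\{b,p\}=\{\mu,\nu\}$ with $\mu<\nu$, and put $m=b+p$, so that $5\leq m\leq a-2$. One of $R,1/R$ is congruent to $(1-t^\mu)/(1-t^\nu)$ modulo $t^a$. Its coefficients in degrees less than $a$ lie in $\{0,\pm1\}$, and it satisfies the hypothesis of Lemma \ref{cycle}. If $\mu\geq3$, then $a\geq10$, and Theorem \ref{main} applies with $N=\max(m,8)$. If $\mu=2$, the cycle in the proof of that lemma has exactly two edges with product $+1$. So $T_{m-1}$ is singular, and Theorem \ref{main} applies with $N=m-1$.

\emph{Suppose that $a=b+p$.} Then $q=3b+p$ and $M=3b+2p$. With $s=t^b$ and $y=t^p$, we have
\[\frac1R=\frac{(1-y)(1-s^3y)}{(1-s)(1-sy)^2}=\frac1{1-s}+\sum_{i\geq1}s^{i-1}y^i(-i+s+is^2).\]
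If $b\geq3$, the residues $0,p,2p$ modulo $b$ are distinct, and (II) holds with $N=b+2p$. If $b=2$, then $p$ is odd and
\[1/R\equiv\frac1{1-s}+y(-1+s+s^2)+y^2(-2s+s^2)\pmod{t^M},\]
so (I) holds. This completes the proof. \qed

\end{document}
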